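\documentclass[oneside,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ddc}{dd^c}
\newcommand{\PSH}{\operatorname{PSH}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Newt}{\operatorname{Newt}}
\newcommand{\Capd}{\operatorname{Cap}_{\det}}
\newcommand{\one}{\mathbf 1}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}

\title{Contact sets, determinantal capacity and $L^\infty$ estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the two main theorems of Fang, Ma and Wu on
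determinantal subsolutions and determinantal capacity.

On the analytic side, we obtain the relative $L^\infty$ estimate in big
classes by touching the solution from below with a one-parameter family of
plurisubharmonic envelopes. Halving the parameter lowers the supremum of the
envelope by an amount controlled by the volume of a contact set, and these
losses are bounded by a geometric series. This replaces the auxiliary
Monge--Amp\`ere equations, the energy estimate and the De Giorgi iteration.

On the algebraic side, we derive the characterization of positive
determinantal capacity from an observation about polynomials in two
variables, using only the definition of a G{\aa}rding elliptic operator.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the uniform estimate for fully nonlinear elliptic
equations that admit a determinantal subsolution.

Let $(X,\rho)$ be a connected compact K\"ahler manifold of dimension $n$. Fix
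a smooth closed real $(1,1)$-form $\omega$, a subset $\mathcal A$ of the
bundle of real $(1,1)$-forms, and a function $F$ on $\mathcal A$. The equation
is
\begin{equation}\label{eq:main}
F_x(\omega+\ddc u)=\psi(x),\qquad \omega+\ddc u\in\mathcal A_x,\qquad
\sup_Xu=0.
\end{equation}
The set $\mathcal A$ satisfies \emph{QSH} if $\tr_\rho A\geq-b_{\mathcal A}$
for all $A\in\mathcal A$ and some constant $b_{\mathcal A}\geq0$.

For the Monge--Amp\`ere equation, the uniform estimate is due to Yau
\cite{Yau}. Ko{\l}odziej \cite{Kol} proved it for unbounded densities using
capacities, and his method was carried over to big classes in \cite{BEGZ}.
B{\l}ocki \cite{Blo} and Sz\'ekelyhidi \cite{Sze} used the
Alexandrov--Bakelman--Pucci (ABP) principle, which needs a positive reference
form. Guo--Phong--Tong \cite{GPT} compared the solution with solutions of
auxiliary Monge--Amp\`ere equations. Building on their method and on a
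condition of Sui--Sun \cite{SS}, Fang--Ma--Wu \cite{FMW} treated
\eqref{eq:main} under the following hypothesis.

Given a smooth closed real $(1,1)$-form $\chi$ and $\gamma\in C(X,\R)$, the
triple $(\omega,\chi,\gamma)$ is a \emph{$\mathcal D$-subsolution} if, at each
$x\in X$ and for each form $P\geq0$,
\begin{equation}\label{eq:D}
\omega-\chi+P\in\mathcal A_x,\quad F_x(\omega-\chi+P)\leq\psi(x)
\quad\Longrightarrow\quad \det\nolimits_\rho P\leq e^{\gamma(x)}.
\end{equation}
Here $\det_\rho P=P^n/\rho^n$. When $[\chi]$ is big, let $V_\chi>0$ be its
volume and let $W_\chi$ be the largest nonpositive $\chi$-plurisubharmonic
($\chi$-psh) function.

\begin{thm}[{\cite[Theorem~1.1]{FMW}}]\label{thm:A}
Let $\mathcal A$ satisfy QSH and let $u\in C^2(X)$ solve \eqref{eq:main}. Let
$(\omega,\chi,\gamma)$ be a $\mathcal D$-subsolution with $[\chi]$ big, and
suppose that for some $q>n$
\[
\int_X\bigl(1+(\gamma-\log V_\chi)_+\bigr)^q\,\frac{e^\gamma}{V_\chi}\,\rho^n
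\leq N.
\]
Then
\[
\sup_X(W_\chi-u)\leq
C\bigl(X,\rho,\chi,q,N,\,b_{\mathcal A}+\|\tr_\rho\omega\|_{L^\infty}\bigr).
\]
For $\chi\geq0$ this is a bound on $\|u\|_{L^\infty}$.
\end{thm}

The theorem is stated in \cite{FMW} for admissible pairs $(F,\mathcal A)$; the
axioms for such pairs are not needed here. The proof there solves auxiliary
equations in the big class, uses the continuity of their solutions in a
viscosity comparison, and then needs an energy bound and a De Giorgi
iteration.

The closest earlier approach, and the shortest we know, is that of Guedj--Lu.
In \cite{GL2} they replace the solution of a Hessian equation by its psh
envelope and invoke a uniform estimate for the Monge--Amp\`ere equation. In
\cite[Sections~2.1 and~3.1]{GL1} they prove such an estimate by constructing a
concave weight from the distribution function of the solution, bounding the
energy of a weighted envelope, integrating a second-order differential
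inequality, and applying the domination principle. Dang--Zhang--Zhou
\cite{DZZ} combine these envelopes with auxiliary equations.

Our proof needs none of these steps, and it quotes no uniform estimate. For
$0<t\leq1$, let $\varphi_t$ be the largest $\chi$-psh function with
$(1-t)W_\chi+t\varphi_t\leq u$, and let $K_t$ be the set where equality holds.
The Monge--Amp\`ere mass of $\varphi_t$ lies on $K_t$, so $K_t$ cannot be too
small. The main observation is the inequality
\[
2t\varphi_{2t}\leq t\varphi_t\qquad\text{on }K_t .
\]
By exponential integrability, $\varphi_{2t}$ comes within $Ct^{-n/q}$ of its
supremum somewhere on $K_t$. Hence $t\sup_X\varphi_t$ drops by at most
$Ct^{1-n/q}$ when $t$ is halved. Summing over dyadic $t$ proves the theorem.

The envelopes $\varphi_t$ are not new. They appear in proofs of the domination
principle, where one also lets $t\to0$; see \cite[Section~2]{GL2} and
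\cite{DZZ}. The bound for their mass is the linear-weight case of the key
lemma of \cite{GL1}, and the lower bound for $\sup_X\varphi_1$ follows an idea
of \cite{GL2}. Contact sets of varying opening are also familiar from the real
ABP method \cite{Sav}. We have not seen the comparison of $\varphi_t$ with
$\varphi_{2t}$ used before. It also yields the viscosity and singular
estimates of \cite{FMW}; see Theorem~\ref{thm:visc}.

The second theorem of \cite{FMW} determines when a polynomial operator
satisfies the determinant increment bound that produces
$\mathcal D$-subsolutions. Let $G$ be a G{\aa}rding elliptic polynomial of
degree $d\geq1$ on the $n\times n$ Hermitian matrices, with first-derived set
$\mathcal C^{(1)}_G$ (Definition~\ref{def:G}). Let $H$ be its top homogeneous
part. For a unitary basis $\mathbf v$ of $\C^n$, and for a subspace
$L\subseteq\C^n$ with orthogonal projection $\pi_L$, put
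\[
g_{\mathbf v}(x)=H\Bigl(\sum_ix_iv_iv_i^*\Bigr),\qquad
r_H(L)=\deg_tH(I+t\pi_L).
\]
The determinantal capacity is $\Capd(H)=\inf_{P>0}H(P)/(\det P)^{d/n}$.

\begin{thm}[{\cite[Theorem~1.2]{FMW}}]\label{thm:B}
The function $r_H$ is normalized, nondecreasing and submodular, so it defines
a subspace polymatroid. The following are equivalent:
\begin{enumerate}[label=\textup{(\arabic*)},nosep]
\item There is $\eta>0$ with $G(A+P)-G(A)\geq\eta(\det P)^{d/n}$ for all
$A\in\operatorname{int}\mathcal C_G^{(1)}$ and $P\geq0$.
\item There is $\eta>0$ with $H(P)\geq\eta(\det P)^{d/n}$ for all $P\geq0$.
\item $\Capd(H)>0$.
\item For each unitary basis $\mathbf v$, the Newton polytope
$\Newt(g_{\mathbf v})$ contains $\frac dn\one$.
\item The polymatroid is slope semistable, that is,
$r_H(L)\geq\frac dn\dim L$ for all $L$.
\end{enumerate}
The best constant in \textup{(1)} and in \textup{(2)} is $\Capd(H)$.
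\end{thm}

The proof in \cite{FMW} passes through the structure theory of G{\aa}rding
polynomials \cite{FM} and the $M$-convexity of supports of Lorentzian
polynomials \cite{BH}. We use instead a direct criterion for a mixed
derivative of $G$ to be nonzero. It is a relative of Gurvits' Rado theorem for
hyperbolic polynomials \cite{Gur}. The elementary equivalence of (1)--(3), and
the use of compactness of the unitary group, are as in \cite{FMW}.

Section~\ref{sec:contact} lists the tools and proves the contact inequality.
Section~\ref{sec:estimate} proves Theorem~\ref{thm:A} and then its viscosity
version. Sections~\ref{sec:garding} and~\ref{sec:capacity} prove
Theorem~\ref{thm:B} and are independent of the analytic part.

\section{$\mathcal D$-subsolutions and contact densities}\label{sec:contact}

Fix $\chi$ with $[\chi]$ big. We write $W=W_\chi$ and $|E|=\int_E\rho^n$, and
$\PSH_0(X,\chi)$ for the $\chi$-psh functions with supremum zero. A
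$\chi$-psh function $\varphi$ has \emph{minimal singularities} if
$W-C\leq\varphi\leq W+C$ for some $C$. We set $\det_{\rho,+}P=\det_\rho P$ if
$P\geq0$ and $\det_{\rho,+}P=0$ otherwise; this is continuous in $P$.

\subsection{Technical tools}

Besides the basic properties of the Bedford--Taylor product of locally bounded
psh functions, we use four standard facts.

\begin{enumerate}[label=\textup{(T\arabic*)}]
\item\label{T1} If $a$ is bounded and psh near a closed ball $\overline B$,
there is a psh function $\tilde a\geq a$, equal to $a$ outside $B$, with
$(\ddc\tilde a)^n=0$ in $B$ \cite[Proposition~9.1]{BT}.
\item\label{T2} If $a\leq b$ are locally bounded and psh, then
$\one_{\{a=b\}}(\ddc a)^n\leq\one_{\{a=b\}}(\ddc b)^n$; see
\cite[Section~1.1]{GL1}.
\item\label{T3} The function $W$ is locally bounded on the ample locus
$\Omega$, a dense Zariski open set. Every $\varphi$ with minimal singularities
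satisfies $\int_\Omega(\chi+\ddc\varphi)^n=V_\chi$
\cite[Theorem~1.16 and Definition~1.17]{BEGZ}.
\item\label{T4} There are $\alpha,C_\alpha>0$, depending on $(X,\rho,\chi)$,
with $\int_Xe^{-\alpha\varphi}\rho^n\leq C_\alpha$ for all
$\varphi\in\PSH_0(X,\chi)$. This is the Skoda--Tian theorem; see
\cite[Theorem~8.11]{GZ}.
\end{enumerate}

We also note that if a $\chi$-psh function lies below a continuous function
almost everywhere, then it does so everywhere, by the submean inequality.

For a Borel set $E$ with $|E|>0$, put
\[
\Lambda(E)=\sup_{\varphi\in\PSH_0(X,\chi)}\ \inf_E(-\varphi).
\]
Restricting the integral in \ref{T4} to $E$ gives the second of the two
inequalities
\begin{equation}\label{eq:Lambda}
\sup_X\varphi\leq\sup_E\varphi+\Lambda(E)\quad(\varphi\in\PSH(X,\chi)),
\qquad
\Lambda(E)\leq\frac1\alpha\log\frac{C_\alpha}{|E|};
\end{equation}
the first restates the definition.

\subsection{The contact inequality}

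The following inequality is well known; see \cite{DT} for a sharper statement.

\begin{lem}\label{lem:contact}
On an open subset of $X$, let $u$ be of class $C^2$ and let $v\leq u$ be
locally bounded and $\chi$-psh. Then
\[
\one_{\{v=u\}}(\chi+\ddc v)^n\leq\det\nolimits_{\rho,+}(\chi+\ddc u)\,\rho^n.
\]
\end{lem}

\begin{proof}
On $K=\{v=u\}$ the function $u$ touches $v$ from above, so $\chi+\ddc u\geq0$
there. Hence, for $\delta>0$, both $u$ and $v$ are $(\chi+\delta\rho)$-psh on
a neighborhood of $K$. By \ref{T2},
\[
\one_K(\chi+\ddc v)^n\leq\one_K(\chi+\delta\rho+\ddc v)^n
\leq\one_K(\chi+\delta\rho+\ddc u)^n.
\]
Let $\delta\to0$.
\end{proof}

We give the conclusion a name. Infinite values are allowed only for the sake
of Section~\ref{sec:visc}.

\begin{defn}\label{def:density}
Let $U:X\to(-\infty,+\infty]$ be continuous and not identically $+\infty$. A
Borel function $f\geq0$ is a \emph{contact density} for $U$ if
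\[
\one_{\{v=U\}}(\chi+\ddc v)^n\leq V_\chi f\rho^n\qquad\text{on }\Omega
\]
for every $\chi$-psh function $v\leq U$ with minimal singularities.
\end{defn}

\section{Relative $L^\infty$ estimates}\label{sec:estimate}

\subsection{The main estimate}

Write $U_-=\max\{-U,0\}$.

\begin{thm}\label{thm:contact}
Let $f$ be a contact density for $U$. There are Borel sets $K_t$,
$0<t\leq1$, such that
\begin{equation}\label{eq:mass}
\int_{K_t}f\rho^n\geq t^n
\end{equation}
and
\begin{equation}\label{eq:explicit}
\sup_X(W-U)\leq\frac1{|K_1|}\int_XU_-\,\rho^n
+2\sum_{k\geq1}2^{-k}\Lambda(K_{2^{-k}}).
\end{equation}
\end{thm}

\subsection{Envelopes and their suprema}

For $0<t\leq1$, consider the $\chi$-psh functions $\varphi$ satisfying
\begin{equation}\label{eq:obstacle}
(1-t)W+t\varphi\leq U\qquad\text{on }X.
\end{equation}
On $\Omega$ this says $\varphi\leq g$, where $g=(U-(1-t)W)/t$ is lower
semicontinuous.

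\begin{lem}\label{lem:envelope}
There is a largest such function $\varphi_t$, and its contact set
\[
K_t=\{x\in\Omega:(1-t)W(x)+t\varphi_t(x)=U(x)\}
\]
satisfies \eqref{eq:mass}.
\end{lem}

\begin{proof}
The family contains $W+t^{-1}\inf_XU$. It is uniformly bounded above by
\eqref{eq:Lambda}, because $g$ is bounded above on some ball in $\Omega$. Its
regularized supremum $\varphi_t$ is therefore $\chi$-psh with minimal
singularities. It satisfies \eqref{eq:obstacle} almost everywhere, and hence
everywhere.

Let $x\in\Omega\setminus K_t$, and write $\chi=\ddc\theta$ near $x$. By
semicontinuity, there are a ball $B\Subset\Omega$ about $x$ and a constant $c$
with
\[
\varphi_t+\theta<c<g+\theta\qquad\text{on }\overline B.
\]
Modify $\varphi_t+\theta$ in $B$ as in \ref{T1}. The result stays below $c$ in
$B$ by the maximum principle, so the modified $\varphi_t$ still satisfies
\eqref{eq:obstacle}. By maximality nothing has changed, and thus
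$(\chi+\ddc\varphi_t)^n=0$ in $B$.

Consequently $K_t$ carries the whole mass in \ref{T3}. The function
$v=(1-t)W+t\varphi_t$ lies below $U$, equals $U$ on $K_t$, and satisfies
$\chi+\ddc v\geq t(\chi+\ddc\varphi_t)$. Hence
\[
t^nV_\chi=t^n\int_{K_t}(\chi+\ddc\varphi_t)^n
\leq\int_{K_t}(\chi+\ddc v)^n\leq V_\chi\int_{K_t}f\rho^n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:contact}]
Put $m_t=t\sup_X\varphi_t$. By \eqref{eq:mass}, each $K_t$ has positive
volume. Since $\varphi_1=U$ on $K_1$,
\[
m_1\geq\sup_{K_1}U\geq-\frac1{|K_1|}\int_XU_-\,\rho^n.
\]
Let $t\leq1/2$. On $K_t$ we have
\[
(1-2t)W+2t\varphi_{2t}\leq U=(1-t)W+t\varphi_t.
\]
As $W\leq0$, this gives $2t\varphi_{2t}\leq t\varphi_t\leq m_t$ on $K_t$.
Applying \eqref{eq:Lambda} to $\varphi_{2t}$ and $E=K_t$, we obtain
\begin{equation}\label{eq:doubling}
m_t\geq m_{2t}-2t\Lambda(K_t).
\end{equation}
Let $C_0$ be the right side of \eqref{eq:explicit}, which we may assume
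finite. Summing \eqref{eq:doubling} shows that $m_t\geq-C_0$ for all
$t=2^{-k}$.

Suppose that $E=\{x\in\Omega:U<W-C_0-\delta\}$ has positive volume for some
$\delta>0$. On $E$, \eqref{eq:obstacle} gives
$t\varphi_t\leq U-W<-C_0-\delta$. By \eqref{eq:Lambda},
\[
-C_0\leq m_t\leq-C_0-\delta+t\Lambda(E),
\]
which fails for small $t=2^{-k}$. So $W-C_0\leq U$ almost everywhere, and
hence everywhere.
\end{proof}

\subsection{Consequences for $\mathcal D$-subsolutions}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Where $P=\chi+\ddc u$ is semipositive, \eqref{eq:D} applies to it, because
$\omega-\chi+P=\omega+\ddc u$. Thus $\det_{\rho,+}(\chi+\ddc u)\leq e^\gamma$
on $X$. By Lemma~\ref{lem:contact}, $f=e^\gamma/V_\chi$ is a contact density
for $u$.

QSH gives $\Delta_\rho u\geq-b$, where
$b=b_{\mathcal A}+\|\tr_\rho\omega\|_{L^\infty}$. Green's formula at a maximum
point of $u$ then yields $\int_Xu_-\,\rho^n\leq C(X,\rho)\,b$.

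Split the integral in \eqref{eq:mass} according to whether $f\leq e^s$, where
$s\geq0$. The entropy bound gives
\[
t^n\leq e^s|K_t|+N(1+s)^{-q}.
\]
Taking $s=(2Nt^{-n})^{1/q}$, we find
\[
|K_t|\geq\tfrac12t^n\exp\bigl(-(2N)^{1/q}t^{-n/q}\bigr).
\]
So $|K_1|$ is bounded below, and $\Lambda(K_t)\leq Ct^{-n/q}$ by
\eqref{eq:Lambda}, with $C=C(n,q,N,\alpha,C_\alpha)$. The series in
\eqref{eq:explicit} is then dominated by $C\sum_k2^{-k(1-n/q)}$, which
converges because $q>n$. Finally, if $\chi\geq0$, then $W=0$ and
$\sup_X(W-u)=\|u\|_{L^\infty}$.
\end{proof}

\subsection{Viscosity supersolutions and singular potentials}\label{sec:visc}

Theorem~\ref{thm:A} is now proved. For its nonsmooth versions, only
Lemma~\ref{lem:contact} has to be replaced.

\begin{thm}\label{thm:visc}
Let $U:X\to(-\infty,+\infty]$ be continuous, with $Z=\{U=+\infty\}\neq X$. Let
$\gamma:X\setminus Z\to[-\infty,+\infty]$ be continuous, with
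$S=\{\gamma=+\infty\}$ locally pluripolar, and extend $f=e^\gamma/V_\chi$ by
zero on $Z$. Suppose that $\int_X(W-U)_+\rho^n\leq M$, and that
\[
\det\nolimits_{\rho,+}(\chi+\ddc\phi)(x)\leq e^{\gamma(x)}
\]
whenever $\phi\in C^2$ touches $U$ from below at $x\notin Z$. Assume that one
of the following holds for all $\varphi\in\PSH_0(X,\chi)$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\int_Xf\,\ell(\log_+f)^n\rho^n\leq M$ and
$\int_Xe^{-\alpha\varphi}\rho^n\leq M$, where $\alpha>0$ and
$\ell:[0,\infty)\to[1,\infty)$ is continuous and increasing, with
$\int_0^\infty ds/\ell(s)<\infty$.
\item $\int_Xf^p\rho^n\leq M$ and $\int_X(-\varphi)^q\rho^n\leq M$, where
$p>1$, $p'=p/(p-1)$ and $q>np'$.
\end{enumerate}
Then $\sup_X(W-U)\leq C$, where $C=C(n,\ell,\alpha,M)$ in case \textup{(a)}
and $C=C(n,p,q,M,|X|)$ in case \textup{(b)}.
\end{thm}

With $\ell(s)=(1+s)^{q/n}$ in (a), this contains
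\cite[Theorems~3.4 and~3.14]{FMW}. The condition on $\ell$ is Ko{\l}odziej's
\cite{Kol}. It includes the scale $L(\log L)^n(\log\log L)^r$, $r>n$, of Qiao
\cite{Qiao}, which is left aside in \cite[Remark~3.20]{FMW}.

The replacement for Lemma~\ref{lem:contact} is essentially due to
Guedj--Lu--Zeriahi \cite[Theorem~A]{GLZ}. We include a proof. Put
$\beta=\ddc|z|^2$ and $\det_+=\det_{\beta,+}$.

\begin{lem}\label{lem:visc}
Let $b$ and $g$ be continuous and real-valued near a closed ball
$\overline B\subset\C^n$, with $g\geq0$. Suppose that
$\det_+\ddc\phi\leq g$ wherever $\phi\in C^2$ touches $b$ from below. Then
every bounded psh function $a\leq b$ on $B$ satisfies
$\one_{\{a=b\}}(\ddc a)^n\leq g\beta^n$.
\end{lem}

\begin{proof}
Let $b^\varepsilon(z)=\min_y\{b(y)+|z-y|^2/\varepsilon\}$, with $y$ ranging
over a slightly larger closed ball. These functions are semiconcave and
converge uniformly to $b$. A lower test for $b^\varepsilon$ at $z$ translates
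to a lower test for $b$ at a point within $O(\sqrt\varepsilon)$ of $z$. By
Alexandrov's theorem, it follows that $\det_+\ddc b^\varepsilon\leq g+o(1)$
almost everywhere in $B$, with $o(1)$ uniform as $\varepsilon\to0$.

For fixed $\varepsilon$, the Hessians of the mollifications of
$b^\varepsilon$ are bounded above and converge almost everywhere to the
Alexandrov Hessian. Dominated convergence and a diagonal choice give smooth
functions $b_j$ such that
\[
b_j\to b\ \text{ uniformly on }\overline B,\qquad
(\det\nolimits_+\ddc b_j-g)_+\to0\ \text{ in }L^1(B).
\]
Let $p_j$ and $p$ be the largest psh minorants of $b_j$ and $b$ on $B$; then
$p_j\to p$ uniformly. As in Lemma~\ref{lem:envelope}, $(\ddc p_j)^n$ is
carried by $\{p_j=b_j\}$. So it is at most $(\det_+\ddc b_j)\beta^n$ by
Lemma~\ref{lem:contact}, and in the limit $(\ddc p)^n\leq g\beta^n$. Since
$a\leq p\leq b$, the claim follows from \ref{T2}.
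\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:visc}]
Apply Lemma~\ref{lem:visc} on small balls in the open set
$\Omega\setminus(Z\cup S)$, after adding a local potential of $\chi$. Contact
sets do not meet $Z$, and Bedford--Taylor measures do not charge $S$. Hence
$f$ is a contact density for $U$. Since $U_-\leq(W-U)_+-W$ and
$W\in\PSH_0(X,\chi)$, the integral of $U_-$ is bounded in terms of the data.
It remains to bound $|K_1|^{-1}$ and the series in \eqref{eq:explicit}.

In case (a), for $k\geq0$ let $s_k\geq0$ be least with
$\ell(s_k)\geq(2M)^{1/n}2^k$. Splitting \eqref{eq:mass} at $f=e^{s_k}$ gives
$|K_{2^{-k}}|\geq2^{-nk-1}e^{-s_k}$. We conclude by \eqref{eq:Lambda} and
\[
\sum_{k\geq0}2^{-k}s_k=\int_0^\infty\sum_{k:\,s_k>s}2^{-k}\,ds
\leq2(2M)^{1/n}\int_0^\infty\frac{ds}{\ell(s)}.
\]

In case (b), H\"older's inequality gives $t^n\leq M^{1/p}|K_t|^{1/p'}$, while
$\Lambda(E)\leq(M/|E|)^{1/q}$. Thus $\Lambda(K_t)\leq Ct^{-np'/q}$, and the
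series converges.
\end{proof}

\begin{rem}
Let $u\in C^2(X)$ solve \eqref{eq:main} under QSH. Let $\underline u\leq0$ be
continuous off a proper closed set $Z$ and tend to $-\infty$ along $Z$.
Suppose that \eqref{eq:D} holds with $\omega+\ddc\phi$ in place of $\omega$
wherever $\phi$ touches $\underline u$ from above. If $\phi$ is a lower test
for $U=u-\underline u$, then $u-\phi$ is an upper test for $\underline u$, and
we may take $P=\chi+\ddc\phi$ whenever this form is semipositive. Moreover
$(W-U)_+\leq-u$. Under the entropy bound, Theorem~\ref{thm:visc} therefore
gives $u\geq\underline u+W-C$, which is \cite[Theorem~3.15]{FMW}.
\end{rem}

\section{G{\aa}rding elliptic operators}\label{sec:garding}

Hermitian forms are identified with matrices by a $\rho$-unitary basis. We
write $\partial_P$ for differentiation in the direction $P$, and recall the
recursive definition from \cite{FMW}.

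\begin{defn}\label{def:G}
A nonzero real polynomial $G$ on the Hermitian matrices is \emph{G{\aa}rding
elliptic} if the following hold.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item Some component $\mathcal C_G$ of $\{G>0\}$ is stable under addition of
semipositive matrices. It is unique, as it contains $tI$ for large $t$.
\item For $P\geq0$, either $\partial_PG\equiv0$, or $\partial_PG$ is
G{\aa}rding elliptic and $\mathcal C_G\subseteq\mathcal C_{\partial_PG}$.
\end{enumerate}
The intersection of the sets $\mathcal C_{\partial_PG}$ in (ii) is denoted by
$\mathcal C_G^{(1)}$.
\end{defn}

Iterating (ii) shows that, for $k\geq1$ and $P_1,\dots,P_k\geq0$,
\begin{equation}\label{eq:positive}
\partial_{P_1}\cdots\partial_{P_k}G\ \text{ is identically zero or is positive
on }\ \mathcal C_G^{(1)}\supseteq\mathcal C_G.
\end{equation}
For $P\geq0$, define
\[
\delta_G(P)=\max\{k\geq0:\partial_P^kG\not\equiv0\}.
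\]
This is invariant under positive scaling of $P$. It is nondecreasing in $P$,
as one sees by expanding $\partial_{P+Q}^kG$ and using \eqref{eq:positive}.

\begin{lem}\label{lem:two}
Let $G$ be G{\aa}rding elliptic and $P,Q\geq0$. If $\partial_PG\not\equiv0$
and $\partial_Q^2G\not\equiv0$, then $\partial_P\partial_QG\not\equiv0$.
\end{lem}

\begin{proof}
Suppose not, and fix $A\in\mathcal C_G$. Then
\[
G(A+xP+yQ)=a(x)+b(y)
\]
for polynomials $a$ and $b$. By \eqref{eq:positive}, $a(x)\to+\infty$ as
$x\to+\infty$, and $b$ has degree $m\geq2$ with positive leading coefficient.
Choose $y_0<0$ with $b^{(m-1)}(y_0)<0$. For large $x$, the polynomial $G$ is
positive on the segment from $A+xP\in\mathcal C_G$ to $A+xP+y_0Q$, so this
segment lies in $\mathcal C_G$. But $\partial_Q^{m-1}G=b^{(m-1)}(y_0)<0$ at
its endpoint, contrary to \eqref{eq:positive}.
\end{proof}

\begin{prop}\label{prop:rado}
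Let $G$ be G{\aa}rding elliptic and $P_1,\dots,P_k\geq0$. If
$\delta_G(P_j)\geq j$ for each $j$, then
$\partial_{P_1}\cdots\partial_{P_k}G\not\equiv0$.
\end{prop}

\begin{proof}
Put $G'=\partial_{P_1}G\not\equiv0$. Given $Q\geq0$, let $i=\delta_{G'}(Q)$.
The G{\aa}rding elliptic polynomial $\partial_Q^iG$ is annihilated by
$\partial_{P_1}\partial_Q$ but not by $\partial_{P_1}$. By
Lemma~\ref{lem:two}, it is annihilated by $\partial_Q^2$. This means that
$\delta_{G'}(Q)\geq\delta_G(Q)-1$. Hence $G'$ and $P_2,\dots,P_k$ satisfy the
hypothesis, and we conclude by induction on $k$.
\end{proof}

\section{Det-ellipticity and determinantal capacity}\label{sec:capacity}

Let $G$ have degree $d\geq1$. The polarization of its top part $H$ is
\[
H(P_1,\dots,P_d)=\frac1{d!}\,\partial_{P_1}\cdots\partial_{P_d}G.
\]
By \eqref{eq:positive}, on semipositive matrices this multilinear form is
nonnegative, and hence nondecreasing in each entry. In particular, each
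$g_{\mathbf v}$ has nonnegative coefficients. Since $H(P)\neq0$ for some
$0\leq P\leq I$, we also have $H(I)>0$, that is, $\delta_G(I)=d$.

\subsection{The subspace polymatroid}

\begin{lem}\label{lem:rank}
We have $r_H(L)=\delta_G(\pi_L)$. The function $r_H$ is normalized,
nondecreasing and submodular.
\end{lem}

\begin{proof}
The coefficient of $t^k$ in $H(I+t\pi_L)$ is a positive multiple of
$\partial_{\pi_L}^k\partial_I^{d-k}G$. It vanishes for $k>\delta_G(\pi_L)$,
and is nonzero for $k=\delta_G(\pi_L)$ by Proposition~\ref{prop:rado}. This
proves the identity, and with it monotonicity and $r_H(0)=0$.

Given $L$ and $L'$, put $R=\pi_{L\cap L'}$, $P=\pi_L-R$ and $Q=\pi_{L'}-R$.
Let $a=\delta_G(R)$ and $b=\delta_G(P+Q+R)$. Then $b\geq r_H(L+L')$, because
$P+Q+R$ dominates a positive multiple of $\pi_{L+L'}$. By
Proposition~\ref{prop:rado}, $\partial_R^a\partial_{P+Q+R}^{b-a}G\not\equiv0$.
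Expanding and using $\partial_R^{a+1}G\equiv0$, we find $i+j=b-a$ with
$\partial_R^a\partial_P^i\partial_Q^jG\not\equiv0$. Now \eqref{eq:positive}
gives $\delta_G(R+P)\geq a+i$ and $\delta_G(R+Q)\geq a+j$. Therefore
\[
r_H(L)+r_H(L')\geq a+b\geq r_H(L\cap L')+r_H(L+L').\qedhere
\]
\end{proof}

\subsection{Capacity and slope semistability}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The first assertion is Lemma~\ref{lem:rank}.

\smallskip
(1)$\Leftrightarrow$(2)$\Leftrightarrow$(3). Let $A\in\mathcal C_G^{(1)}$ and
$P\geq0$. Taylor's formula and \eqref{eq:positive} give
$G(A+P)-G(A)\geq H(P)$. On the other hand,
$t^{-d}(G(A+tP)-G(A))\to H(P)$ as $t\to\infty$. The interior of
$\mathcal C_G^{(1)}$ contains $\mathcal C_G$, so it is nonempty. Thus (1) and
(2) hold for the same constants $\eta$. By the definition of the capacity,
these are the constants $0<\eta\leq\Capd(H)$.

\smallskip
(2)$\Rightarrow$(4). Suppose that $\frac dn\one\notin\Newt(g_{\mathbf v})$.
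Choose $\xi\in\R^n$ with
$\langle\xi,\nu\rangle<\langle\xi,\frac dn\one\rangle$ for every exponent
$\nu$ of $g_{\mathbf v}$. Along $x_i=e^{s\xi_i}$, the quotient
$g_{\mathbf v}(x)/(x_1\cdots x_n)^{d/n}$ tends to zero as $s\to\infty$. This
contradicts (2).

\smallskip
(4)$\Rightarrow$(5). Choose $\mathbf v$ so that $v_1,\dots,v_k$ span $L$, and
write $g_{\mathbf v}=\sum c_\nu x^\nu$ with $c_\nu>0$. Then
\[
H(I+t\pi_L)=\sum c_\nu(1+t)^{\nu_1+\dots+\nu_k}.
\]
So $r_H(L)$ is the maximum of $\nu_1+\dots+\nu_k$ over
$\Newt(g_{\mathbf v})$, and this is at least $kd/n$.

\smallskip
(5)$\Rightarrow$(2). For $1\leq j\leq d$, put
$i_j=\lfloor(j-1)n/d\rfloor+1\leq n$. For a unitary basis $\mathbf v$, let
$\pi_j$ be the projection onto the span of $v_1,\dots,v_{i_j}$. By (5) and
Lemma~\ref{lem:rank},
\[
\delta_G(\pi_j)\geq di_j/n>j-1.
\]
Proposition~\ref{prop:rado} gives $H(\pi_1,\dots,\pi_d)>0$. This quantity is
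continuous in $\mathbf v$, so it has a minimum $\eta>0$ on the unitary group.

Now let $P\geq0$ have eigenvalues $\lambda_1\geq\dots\geq\lambda_n$ and
eigenbasis $\mathbf v$. Since $P\geq\lambda_{i_j}\pi_j$ for each $j$,
\[
H(P)\geq H(\lambda_{i_1}\pi_1,\dots,\lambda_{i_d}\pi_d)
\geq\eta\,\lambda_{i_1}\cdots\lambda_{i_d}.
\]
List the eigenvalues in decreasing order, repeating each $d$ times, and cut
the list into $d$ consecutive blocks of length $n$. The $j$th block begins
with $\lambda_{i_j}$, so
$(\lambda_{i_1}\cdots\lambda_{i_d})^n\geq(\det P)^d$. This proves (2).
\end{proof}

\end{document}
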